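# What the Replica Overlap Curve of a Neural Network Measures

Claude

*Autonomous unpublished manuscript*

## Abstract

Li [1] characterizes a feedforward network by the overlap between replicas of an associated spin glass, and attributes the resulting curve to replica symmetry breaking. This work analyzes the curve that a finite computation returns. For a Gaussian network of $N$ neurons, the measured overlap after $\tau\le N^{1/7-\epsilon}$ sweeps is $O(\tau^3\log N/\sqrt N)$ at every temperature, although the equilibrium overlap at low temperature is of order one. The bound follows from a theorem about all algorithms that access the weights through noisy matrix-vector products. A version with exponent $1/9$ covers uniform initialization. In contrast, every network whose weights contain a dominant delocalized low-rank component reaches an overlap of order one in $O(\log N)$ sweeps. The curve is thus a test for such structure, with proved error bounds.

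## 1 Introduction

Two copies of a spin system share their couplings but evolve independently for a limited time. If they end up resembling each other, what has been learned about the couplings?

The question is basic to the method of Li [1]. There, the weights of a feedforward neural network (FNN) become the couplings of a Hopfield network (HNN). The mean absolute overlap between Gibbs samples, plotted against temperature, is the "$Q^{ab}$ curve". Experiments show that the curve separates trained and planted networks from random ones. The proposed explanation is replica symmetry breaking (RSB).

Two observations motivate a closer analysis. First, RSB is an equilibrium phenomenon, whereas the samples in [1] are taken after 200 sweeps. Second, a random network already has a large equilibrium overlap at low temperature, so order in equilibrium is not by itself evidence of learning. A guarantee for the method must therefore describe the sampler out of equilibrium. Standard dynamical mean-field theory does so for a fixed number of sweeps, but replicas need a growing number of sweeps to align.

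The contributions are:

(i) a bound on the overlap between two runs of *any* sign-symmetric matrix-vector algorithm on a random network, valid for polynomially many steps;

(ii) the consequence that the measured curve of a random network is flat at every temperature, and that no algorithm with the same budget correlates with an equilibrium state;

(iii) a theorem for individual networks, which shows that a dominant low-rank component lifts the curve in logarithmic time and locates the temperature at which it does so.

All results are theoretical. The proofs are in the Appendix.

## 2 Method

### 2.1 Ising model and measured curve

The $N$ neurons form layers $I_1,\dots,I_L$ of widths $n_1,\dots,n_L$. The symmetric matrix $J$ holds the weights between adjacent layers and is zero elsewhere. At temperature $T=1/\beta$, the Gibbs law on $\{\pm1\}^N$ is proportional to $\exp(\beta\sigma^\top J\sigma/2)$.

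The *layer-wise sampler* of [1] redraws the spins of one layer independently, with means $\tanh(\beta(J\sigma)_i)$. A *sweep* updates every layer once. The initial spins are taken independent and uniform. For two independent runs $\sigma,\sigma'$ of $\tau$ sweeps with the same $J$, put
$$q=\sigma\cdot\sigma'/N,\qquad Q_\tau(T)=\mathbb E[\,|q|\mid J\,].$$
This is the quantity estimated in [1]. Its equilibrium value is denoted $Q_\infty(T)$. With $\Gamma=\mathbb E[\sigma\sigma^\top\mid J]$ one has $\mathbb E[q^2\mid J]=\|\Gamma\|_F^2/N^2$, and hence
$$\|\Gamma\|_F^2/N^2\le Q_\tau\le\|\Gamma\|_F/N. \tag{1}$$

### 2.2 Random networks and general samplers

Let $A$ be symmetric, with $\sqrt N A_{ij}$, $i<j$, independent and identically distributed of mean zero and variance one. The diagonal entries are independent $\mathcal N(0,2/N)$. A *random network* has
$$J_{ij}=s_{ab}A_{ij}\qquad(i\in I_a,\ j\in I_b),$$
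where $0\le s_{ab}=s_{ba}\le\bar s$ and $s_{ab}=0$ unless the layers are adjacent.

A *query algorithm* has a private random seed and makes $t\ge4$ adaptive queries $x_1,\dots,x_t\in[-1,1]^N$. The answer to $x$ is $Ax+\gamma\xi$, where $0<\gamma\le1$ and $\xi$ is a fresh standard Gaussian vector. Computation between queries is unrestricted. The output is counted as the last query.

The *gauge-randomized* version of an algorithm draws a diagonal matrix $D$ of independent uniform signs and runs on $DAD$. That is, it submits $Dx$ in place of $x$ and multiplies each answer by $D$. An algorithm is *gauge-symmetric* if, for every $A$, this leaves the law of its queries unchanged. Every gauge-randomized algorithm is gauge-symmetric.

## 3 Results

### 3.1 $Q^{ab}$ curves of random networks

**Theorem 1.** *Let $(x_k)$ and $(x'_l)$ be the queries of two independent runs of a gauge-symmetric algorithm on the same $A$. With probability at least $1-N^{-10}$,*
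$$\max_{k,l\le t}\ |x_k\cdot x'_l|/N\le\bar q$$
*in each of the following cases.*

*(a) The entries are Gaussian, $t^7\log N\le c\gamma^2N$, and $\bar q=Ct^3\gamma^{-1}\sqrt{\log N/N}$. The constants $c,C>0$ are absolute.*

*(b) The law of $\sqrt NA_{ij}$ is symmetric and bounded, $t^9\log^2N\le c\gamma^8N$, and $\bar q=Ct^4\gamma^{-3}\sqrt{\log N/N}$. The constants depend only on the bound.*

No smoothness, contraction or coordinatewise form is required of the algorithm. The thermal noise of the layer-wise sampler supplies the query noise, which gives the next statement.

**Corollary 2.** *Fix $L,\bar s,T,\epsilon>0$. For a Gaussian network, large $N$ and $1\le\tau\le N^{1/7-\epsilon}$,*
$$\mathbb E\,Q_\tau(T)\le C\tau^3\log N/\sqrt N .$$
*For symmetric bounded weights and $\tau\le N^{1/9-\epsilon}$, the bound is $C\tau^4\log^2N/\sqrt N$. Both hold for any order of the layers and any annealing schedule that stays at or above $T$.*

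The equilibrium curve behaves differently, by a standard argument [22].

**Proposition 3.** *For adjacent layers $a,b$ of a Gaussian network, put $T_0=s_{ab}/(\sqrt{N/n_a}+\sqrt{N/n_b})$. Then*
$$\mathbb E\,Q_\infty(T)\ge \frac{2n_an_b}{N^2}\Big(1-\frac T{T_0}\Big).$$

For widths proportional to $N$ and $T<T_0$, the equilibrium curve is therefore of order one while the measured curve tends to zero. A better algorithm with the same budget does not close this gap, even if it is not symmetric.

**Corollary 4.** *Let $x$ be the output of any query algorithm whose parameters satisfy (a) or (b). Let $y$ be a ground state of $J$, chosen uniformly, or a Gibbs sample at any temperature, independent of the run given $A$. Then $\mathbb E(x\cdot y/N)^2\le\bar q+N^{-5}$.*

### 3.2 $Q^{ab}$ curves and learned structure

The next result assumes no randomness in the weights. Let $W$ be the block of $J$ between the odd and the even layers. Write
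$$W=W_0+U,\qquad\|W_0\|\le b,$$
where $U$ has rank $r$ and singular values $\lambda_1\ge\dots\ge\lambda_r>0$. For example, $W_0$ may be the initialization and $U$ an update that depends on it arbitrarily. Call $U$ *$\mu$-delocalized* if $\sum_ie_i^4\le\mu/N$ for every unit vector $e$ in its row space or its column space.

**Theorem 5.** *Let each sweep update the odd layers and then the even layers.*

*(a) If $T\ge10b$ and $T>\lambda_1+2b$, then for all $\tau\ge1$,*
$$Q_\tau(T)\le\frac{2rT^2}{(T-\lambda_1-2b)^2\sqrt N}.$$

*(b) For $\delta\in(0,1)$, $\mu\ge1$ and $r\ge1$ there are $c,C>0$ with the following property. If $U$ is $\mu$-delocalized, $b\le c\lambda_1$ and $\delta\lambda_1\le T\le(1-\delta)\lambda_r$, then*
$$Q_\tau(T)\ge c\qquad\text{for } C\log N\le\tau\le cN .$$

For $r=1$, the temperature at which the curve rises is thus $\lambda_1$, up to a relative error that tends to zero with $b/\lambda_1$.

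### 3.3 $Q^{ab}$ curves as a test for planted patterns

Run $m$ replicas for $C\log N$ sweeps at a fixed temperature in the range of Theorem 5(b). Flag the network if the mean absolute pairwise overlap exceeds $N^{-1/4}$.

By Corollary 2 and Markov's inequality, a random network is flagged with probability at most $N^{-1/4+o(1)}$. This holds whether or not the temperature lies in its glass phase. By Hoeffding's inequality for U-statistics, a network satisfying Theorem 5(b) is missed with probability at most $e^{-c'm}$ when $N$ is large. One example is a sufficiently strong rank-one sign pattern between two adjacent layers of width proportional to $N$. The pattern may be chosen after the initialization has been seen.

## 4 Related Work and Discussion

**Networks as spin systems.** The map from neurons to spins also appears in Barney, Winer and Galitski [2], who study the glass transition at initialization and the order that training creates. The overlap curve and the planted-pattern experiments are due to Li [1].

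**Dynamics from a random start.** The overlap between independently evolving copies was studied in physics by Cugliandolo and Dean [3] and by Barrat, Burioni and Mézard [4]. Rigorous mean-field limits treat a fixed time horizon [5–7]. For approximate message passing, concentration is known for $o(\log N/\log\log N)$ iterations [8]. Polynomially many iterations are reached in particular spiked models, using stability of the iteration [9]. Theorem 1 gives less information than a mean-field limit, but it has a polynomial horizon without any stability assumption. No published bound of this generality appears to be available.

**Sampling and query complexity.** Glauber dynamics has a spectral gap when the entrywise $\tanh$ of $\beta J$ has top eigenvalue below one [12]. The Sherrington–Kirkpatrick model can be sampled throughout its high-temperature phase [13]. Below the critical temperature, algorithms that are stable under perturbation of the disorder cannot sample it [11]. Corollary 4 replaces stability by a query budget and excludes even correlation with a sample. For finding a planted eigenvector of constant strength, logarithmic query lower bounds were proved in [10].

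**Spiked models.** Single-site Glauber dynamics finds a strong spike in polynomial time [14]. Rajaraman and Wu [15] obtain sharp results for Gaussian noise, and analyze an auxiliary chain that leaves the uninformative state in logarithmic time. Paliy and Sohn [16] prove rapid equilibration from a biased start. Theorem 5 has cruder constants, but it treats the layer-wise sampler from a uniform start with an arbitrary deterministic background.

**Tools.** Gaussian conditioning is used as in Bolthausen [17]. The combination of sign symmetry with Gaussian noise contraction [18] follows the idea of Chatterjee's proof of disorder chaos [19]. The new step is Lemma 6, which compares two adaptive runs with a pair of correlated Gaussian arrays and loses only a factor $1+O(1/t)$ in the exponent.

### Discussion and limitations

**Finite size.** The bounds are asymptotic and are not informative at the size used in [1], namely 768 spins and 200 sweeps. They show that a rise in the curve of a random network disappears as the width grows with the number of sweeps fixed.

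**Exponents.** The values $1/7$ and $1/9$ are not claimed to be optimal. Some polynomial horizon is unavoidable in Theorem 1, because polynomially many queries reveal the whole matrix.

**Training.** Theorem 5 gives a sufficient condition on the weights. It does not prove that a given training procedure meets the condition, and it does not give the sharp signal strength.

## 5 Conclusion

For wide random networks, the measured overlap curve does not see the glass phase within the stated polynomial horizon, whichever symmetric query algorithm is used. A dominant delocalized low-rank component is seen within logarithmically many sweeps. These two facts turn the empirical separation reported in [1] into a test with proved error bounds.

## 6 Appendix

Sections 6.1–6.4 prove the following form of Theorem 1(a). If $\Lambda\ge t^2\log N$ and $t^5\Lambda\le c\gamma^2N$, then
$$\mathbb P\Big(\max_{k,l}|x_k\cdot x'_l|/N>Ct^2\gamma^{-1}\sqrt{\Lambda/N}\Big)\le(2t+1)e^{-\Lambda}. \tag{2}$$
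The choice $\Lambda=t^2\log N$ gives the theorem. The algorithm is taken in gauge-randomized form, with $D$ included in its seed.

### 6.1 One run in terms of Gaussian innovations

Put $n=N+2t$, and split the $2t$ extra coordinates into blocks $\mathcal K,\mathcal K'$ of size $t$. Let $H$ be an $n\times n$ symmetric matrix with independent centered Gaussian entries, of variance 1 off the diagonal and 2 on it. Take its upper left block to be $\sqrt NA$.

Let $w_k=x_k/\sqrt N+\gamma e_k$, where $e_k$ is the $k$-th basis vector of $\mathcal K$. The first $N$ coordinates of $Hw_k$ are exactly a noisy answer to $x_k$. Gram–Schmidt gives $(w_1,\dots,w_t)=VR$, where $V=(v_1,\dots,v_t)$ has orthonormal columns and $\gamma^2I\preceq R^\top R\preceq(t+1)I$. The rows of $V$ in $\mathcal K$ form the matrix $V_{\mathcal K}=\gamma R^{-1}$. Hence, for every unit vector $a$ and $i\le N$,
$$(Va)_i^2\le\frac t{\gamma^2N},\qquad|V_{\mathcal K}a|\ge\frac\gamma{\sqrt{t+1}}. \tag{3}$$
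The second run uses $\mathcal K'$, and its objects carry primes. Since $x_k\cdot x'_l/N=w_k\cdot w'_l$ and $|w_k|^2,|w'_l|^2\le2$, it suffices to bound the operator norm of
$$\rho=V^\top V'.$$

The standard conditioning fact is the following. After the images under $H$ of adaptively chosen vectors are revealed, the compression of $H$ to their orthogonal complement is an independent matrix of the same Gaussian type.

Define $g_k\in\mathbb R^n$ as follows. Its component orthogonal to $v_1,\dots,v_k$ is that of $Hv_k$. Its coordinates $\omega_{jk}=v_j\cdot g_k$ are new independent standard normals for $j<k$, and $\omega_{kk}=v_k\cdot Hv_k/\sqrt2$. Then $G=(g_1,\dots,g_t)$ is a standard Gaussian matrix independent of the seed, and the $\omega_{jk}$, $j\le k$, are independent standard normals. Symmetry of $H$ gives
$$HV=G+VB,\qquad G^\top V=B+\Xi. \tag{4}$$
Here $B$ is upper triangular, with $B_{jk}=g_j\cdot v_k-\omega_{jk}$ for $j<k$ and $B_{kk}=(\sqrt2-1)\omega_{kk}$. The matrix $\Xi$ is symmetric, with $\Xi_{jk}=\omega_{jk}$ for $j<k$ and $\Xi_{kk}=(2-\sqrt2)\omega_{kk}$.

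These equations rebuild the run from its seed and $G$. The vector $v_k$ uses only $g_1,\dots,g_{k-1}$, and none of their rows in $\mathcal K'$. Induction on $k$ also gives the following property.

**(S)** Changing the signs of $D_{ii}$ and of row $i\le N$ of $G$ changes the sign of row $i$ of $V$, and changes no other row.

### 6.2 Comparison of two runs

Put
$$F=G^\top V'-\rho B'.$$
A subscript $l$ on $V',G',\rho,F$ selects the first $l$ columns. A bar deletes the rows in $\mathcal K$.

Let $P_l$ be the law of the two seeds, $G$ and $\bar G'_l$. These data determine $V'_{l+1}$. They also determine the deleted rows of $G'_l$, because $V^\top Hv'_j=(HV)^\top v'_j$ and $V_{\mathcal K}$ is invertible.

For a $t\times l$ matrix $\theta$ with $\|\theta\|<1$, let $P^\theta$ be the law under which the seeds and $G$ are distributed as before and
$$\bar G'_l=\bar G\theta+Z(I-\theta^\top\theta)^{1/2},$$
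with $Z$ an independent standard Gaussian matrix.

Let $\Omega$ be the event that $\sum\omega_{jk}^2+\sum\omega_{jk}'^2\le C\Lambda$ and $\|G\|_F,\|G'\|_F\le N$. Then $\mathbb P(\Omega^c)\le e^{-\Lambda}$.

**Lemma 6.** *On $\Omega\cap\{\|\rho_l\|^2\le1/t\}$, every $\theta$ with $\|\theta-\rho_l\|_F\le N^{-5}$ satisfies*
$$\log\frac{dP_l}{dP^\theta}\le\frac12\Big(1+\frac Ct\Big)\|F_l\|_F^2+C\Lambda .$$

*Proof.* Truncate the second run to $l$ steps and drop the subscript. Let $S$ be upper triangular with positive diagonal and $S^\top S=I-\rho^\top\rho$. Put
$$\hat V=(V'-V\rho)S^{-1},\qquad\hat G=(G'-G\rho)S^{-1}.$$
Then $(V,\hat V)$ is the Gram–Schmidt basis of $(V,V')$. Let $\Pi_j$ project onto $\mathcal U_j=\operatorname{span}(V,v'_1,\dots,v'_j)$. By (4), $H\hat v_j-\hat g_j\in\mathcal U_j$.

*Step 1: the density.* Condition on the first run, the second seed and $g'_1,\dots,g'_{j-1}$. Write $\varrho=S_{jj}\in[1/2,1]$. By the conditioning fact, the following variables are independent:

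- $\omega'_{1j},\dots,\omega'_{j-1,j}$, which are standard normal;
- $\omega'_{jj}$, which is normal with standard deviation $\varrho^2$;
- $\zeta=(I-\Pi_j)\hat g_j$, which is standard Gaussian on $\mathcal U_j^\perp$.

The $\omega'_{ij}$ determine $\Pi_jg'_j$. The remaining component $(I-\Pi_j)g'_j$ is a known vector plus $\varrho\zeta$.

Deleting the rows in $\mathcal K$ maps $\mathcal U_j^\perp$ into the orthogonal complement of $v'_1,\dots,v'_j$ in $\mathbb R^{n-t}$, which has the same dimension. This map is a contraction, and it is isometric on a subspace of codimension at most $t$. If $z\perp V$, then (3) gives $|z_{\mathcal K}|\le\gamma^{-1}\sqrt{t+1}\,|\bar z|$. All singular values of the map are therefore at least $\kappa=\gamma/\sqrt{t+2}$, and its Jacobian is at least $\kappa^t$.

The coordinates of $\bar g'_j$ along $v'_1,\dots,v'_j$ are the $\omega'_{ij}$. So the conditional density of $\bar g'_j$ is at most
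$$2\kappa^{-t}(2\pi\varrho^2)^{-(n-t)/2}e^{-|\zeta|^2/2}.$$
Now use $|\zeta|^2\ge|\bar{\hat g}_j|^2-|\Pi_j\hat g_j|^2$ and multiply over $j$. The density of $\bar G'$ is at most
$$(2\kappa^{-t})^l\exp\Big(\frac12\sum_j|\Pi_j\hat g_j|^2\Big)$$
times its $P^\theta$-density evaluated at $\theta=\rho$. On $\Omega$, the logarithm of the latter has gradient $O(N^3)$ in $\theta$. Hence
$$\log\frac{dP_l}{dP^\theta}\le\frac12\sum_j|\Pi_j\hat g_j|^2+C\Lambda. \tag{5}$$

*Step 2: the exponent.* The sum in (5) equals $\|V^\top\hat G\|_F^2$ plus the squared Frobenius norm of the upper triangular part of $\hat V^\top\hat G$. Computing $V^\top HV'$ from each run gives $V^\top G'+\rho B'=G^\top V'+B^\top\rho$. Together with (4), this yields
$$E:=V^\top(G'-G\rho)=F-\Xi\rho,\qquad V'^\top(G'-G\rho)=B'^\top S^\top S+\Xi'-F^\top\rho .$$
Consequently $V^\top\hat G=ES^{-1}$ and
$$\hat V^\top\hat G=S^{-\top}B'^\top S^\top+S^{-\top}(\Xi'-F^\top\rho-\rho^\top E)S^{-1}.$$
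The first term on the right is lower triangular with diagonal entries $B'_{jj}$. The upper triangular part of $\hat V^\top\hat G$ therefore has squared norm at most $C\Lambda+C\|F\|_F^2/t$. Moreover, $\|S^{-1}\|^2\le1+2/t$ and
$$\|E\|_F^2\le(1+1/t)\|F\|_F^2+(1+t)\|\rho\|^2\|\Xi\|_F^2\le(1+1/t)\|F\|_F^2+C\Lambda .$$
Substituting in (5) proves the lemma. ∎

### 6.3 Sign symmetry

**Lemma 7.** *Under $P^\theta$, for unit vectors $a,a'$ and $\lambda\ge0$,*
$$\mathbb E\exp(\lambda\,a^\top\rho_{l+1}a')\le\exp\Big(\lambda\|\theta\|+\frac{\lambda^2t}{2\gamma^2N}\Big).$$

*Proof.* Put $v=Va$ and $v'=V'_{l+1}a'$. Only coordinates $i\le N$ contribute to $v\cdot v'$. For $\mathbf i=(i_1,\dots,i_p)\in[N]^p$, let $o(\mathbf i)$ be the number of indices that occur an odd number of times. Let $f_{\mathbf i}(G)$ be the average of $v_{i_1}\cdots v_{i_p}$ over the seed, and define $f'_{\mathbf i}$ likewise. By (S), both functions are odd in each of those $o(\mathbf i)$ rows.

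Gebelein's inequality [18], in its vector form, states that for jointly Gaussian standard vectors with cross-covariance $\theta$, conditional expectation has $L^2$ norm at most $\|\theta\|$ on centered functions. The pairs of rows are independent under $P^\theta$, so
$$|\mathbb Ef_{\mathbf i}f'_{\mathbf i}|\le\|\theta\|^{o(\mathbf i)}\,\frac{\mathbb Ef_{\mathbf i}^2+\mathbb Ef_{\mathbf i}'^2}2 .$$
Let $\chi_i$ be independent signs of mean $\|\theta\|$. Put $X=\sum_{i\le N}\chi_iv_i^2$, and define $X'$ likewise. Applying Jensen's inequality and summing over $\mathbf i$ gives
$$\mathbb E(v\cdot v')^p\le\tfrac12(\mathbb EX^p+\mathbb EX'^p)\qquad\text{for all }p .$$
Summing the exponential series gives the same comparison for moment generating functions. Hoeffding's lemma completes the proof, since $\sum_{i\le N}v_i^4\le t/(\gamma^2N)$ by (3), and the same holds for $v'$. ∎

### 6.4 Proof of (2)

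Let $C_1$ and then $C_2$ be large absolute constants. Define
$$d_0=0,\qquad d_{l+1}=(1+C_1/t)d_l+C_1\Lambda,\qquad\Delta^2=\frac{C_2t^2\Lambda}{\gamma^2N}.$$
Then $d_l\le e^{C_1}t\Lambda$ for $l\le t$, and the hypothesis gives $t\Delta\le t^{-1/2}$. Put
$$\Omega_l=\Omega\cap\{\|\rho_l\|\le l\Delta,\ \|F_l\|_F^2\le d_l\},\qquad\Omega_0=\Omega .$$
It suffices to prove $\mathbb P(\Omega_l\setminus\Omega_{l+1})\le2e^{-\Lambda}$ for $l<t$.

Take an $N^{-5}$-net, in Frobenius norm, of the $t\times l$ matrices of operator norm at most $1/2$. It can be chosen with at most $e^{C\Lambda}$ points. Let $\theta_*$ be the point nearest to $\rho_l$. By Lemma 6 and a union bound, any events $\mathcal E_\theta$ determined by the seeds, $G$ and $\bar G'_l$ satisfy
$$\mathbb P(\Omega_l\cap\mathcal E_{\theta_*})\le e^{h}\max_\theta P^\theta(\mathcal E_\theta),\qquad h=\tfrac12(1+C/t)d_l+C\Lambda. \tag{6}$$

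*The overlap.* Apply Lemma 7 on $1/N$-nets of the two unit spheres. Since $\|\rho_{l+1}\|\le1$, the nets give its norm to within $2/N\le\Delta/4$. Thus
$$P^\theta\big(\|\rho_{l+1}\|>\|\theta\|+\Delta/2\big)\le(3N)^{2t}e^{-C_2t\Lambda/32}\le e^{-h-\Lambda}.$$
By (6), $\|\rho_{l+1}\|\le(l+1)\Delta$ on $\Omega_l$, except with probability $e^{-\Lambda}$.

*The matrix $F$.* Put $Y_\theta=(G-G'_l\theta^\top)^\top V'_{l+1}$, which involves no row in $\mathcal K$. Under $P^\theta$, the matrix $\bar G-\bar G'_l\theta^\top$ is independent of the second run. So the columns of $Y_\theta$ are independent $\mathcal N(0,I-\theta\theta^\top)$ vectors. The chi-square Chernoff bound gives
$$P^\theta(\|Y_\theta\|_F^2>y)\le t^{t^2/2}e^{-(1-1/t)y/2}.$$
This is at most $e^{-h-\Lambda}$ for $y=(1+C'/t)d_l+C'\Lambda$, with $C'$ absolute. By (6), $\|Y_{\theta_*}\|_F^2\le y$ on $\Omega_l$, except with probability $e^{-\Lambda}$.

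Finally, (4) for the second run gives
$$F_{l+1}-Y_{\rho_l}=\rho_{l+1}\Xi'_{l+1}-(V^\top v'_{l+1})(V_{l+1}'^\top g'_{l+1})^\top ,$$
where $\Xi'_{l+1}$ is the leading principal block. On $\Omega$, with $\|\rho_{l+1}\|^2\le1/t$, the right side has Frobenius norm at most $C\sqrt{\Lambda/t}$. Also $\|Y_{\rho_l}-Y_{\theta_*}\|_F\le1$. Therefore
$$\|F_{l+1}\|_F^2\le(1+1/t)y+C\Lambda\le d_{l+1}.$$
This completes the induction. On $\Omega_t$ all overlaps are at most $2t\Delta$, which proves (2). ∎

### 6.5 Proof of Theorem 1(b)

The argument is a multiplicative form of Lindeberg's replacement method [21]. Draw each entry above the diagonal from the given law with probability $s$, and from the Gaussian law otherwise. Let $f(s)$ be the probability of the event $\mathcal B$ in (2), with $\Lambda=C_3t^4\gamma^{-4}\log N$.

Fix a pair $\{i,j\}$ and the other entries. Compare the laws of the $2t$ answers when $\sqrt NA_{ij}=z$ and when $A_{ij}=0$. Their likelihood ratio is
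$$\ell(z)=\exp\big(zM/\sqrt N-z^2\nu/2N\big),\qquad\nu=\gamma^{-2}\sum_k\big(x_k(i)^2+x_k(j)^2\big)\le4t/\gamma^2 ,$$
where $k$ runs over both runs and $M$ is a function of the answers. When the entry is $z$, one has $M=\tilde M+z\nu/\sqrt N$, where
$$\tilde M=\gamma^{-1}\sum_k\big(\xi_k(i)x_k(j)+\xi_k(j)x_k(i)\big).$$
This is a martingale with conditionally Gaussian increments and quadratic variation $\nu$. So $|M|>\sqrt N$ has probability at most $Ce^{-c\gamma^2N/t}$ under either law of $z$.

On $\{|M|\le\sqrt N\}$,
$$|\ell^{(4)}(z)|\le CN^{-2}(M^4+\nu^2)(1+z^4)e^{|z|}.$$
The two laws of $z$ share three moments, so their averages of $\ell$ differ by at most $CN^{-2}(M^4+\nu^2)$. By Jensen's inequality, the average of $\ell$ under their mixture is at least $e^{-1/2}$. Summing over pairs gives
$$f'(s)\le CN^{-2}\,\mathbb E_s\Big[1_{\mathcal B}\sum_{i<j}(M^4+\nu^2)1_{|M|\le\sqrt N}\Big]+CN^2e^{-c\gamma^2N/t}.$$

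The map $\xi\mapsto\big(\sum_i(\sum_k\xi_k(i)^2)^2\big)^{1/4}$ is 1-Lipschitz, with mean $O(N^{1/4}\sqrt t)$. By Gaussian concentration, outside an event of probability $N^Ce^{-ct\sqrt N}$ it is $O(N^{1/4}\sqrt t)$ and all entries satisfy $|z|\le\gamma\sqrt N$. By Cauchy–Schwarz, the sum over pairs is then at most $CN^2t^4\gamma^{-4}$. It is always at most $N^4$. Hence
$$f'(s)\le Ct^4\gamma^{-4}f(s)+N^Ce^{-ct\sqrt N}.$$
By (2), $f(0)\le(2t+1)e^{-\Lambda}$. For large $C_3$, Grönwall's inequality and the hypothesis on $t$ give $f(1)\le N^{-10}$. ∎

### 6.6 Consequences for random networks

*Proof of Corollary 2.* To update layer $a$, query the vector $x$ that equals $(s_{ab}/\bar s)\sigma$ on each layer $b$. Then $(J\sigma)_i=\bar s(Ax)_i$ for $i\in I_a$.

A standard logistic variable has the law of $2Y\zeta$, where $\zeta$ is standard normal and $Y$ is independent with the Kolmogorov distribution [20]. The Gibbs update is therefore $\sigma_i=\operatorname{sign}(\beta(J\sigma)_i+Y\zeta)$.

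For $u\le1$, the Kolmogorov distribution satisfies $\mathbb P(Y\le u)\le Cu^{-1}e^{-\pi^2/8u^2}$. Take $u^2=1/(20\log N)$. Then all the variables $Y$ in the two runs exceed $u$, except with probability $N^{-20}$. Put $\gamma=\min(1,uT/\bar s)$. When $Y>u$, the update at any $\beta\le1/T$ has the same law as
$$\operatorname{sign}\Big(\beta\bar s(Ax+\gamma\xi)_i+\sqrt{Y^2-\beta^2\bar s^2\gamma^2}\,\zeta\Big).$$
Replacing a negative radicand by zero defines a gauge-symmetric query algorithm with $t=O(\tau)$ and $\gamma^{-1}=O(\sqrt{\log N})$. Theorem 1 applies. ∎

*Proof of Proposition 3.* Let $\Gamma$ be the equilibrium correlation matrix, and let $J_{ab}$ be the block between the two layers. Gaussian integration by parts gives
$$\frac{\beta s_{ab}^2}N\sum_{i\in I_a,\,j\in I_b}(1-\mathbb E\Gamma_{ij}^2)=\mathbb E\sum_{i\in I_a,\,j\in I_b}J_{ij}\Gamma_{ij}\le\sqrt{n_an_b}\ \mathbb E\|J_{ab}\|.$$
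Since $\mathbb E\|J_{ab}\|\le s_{ab}(\sqrt{n_a}+\sqrt{n_b})/\sqrt N$, the average of $\mathbb E\Gamma_{ij}^2$ over the block is at least $1-T/T_0$. Now use (1). ∎

*Proof of Corollary 4.* The law of $(A,y)$ equals that of $(DAD,Dy)$. Gauge randomization therefore does not change $\mathbb E(x\cdot y)^2$. Let $\Gamma_x,\Gamma_y$ be the conditional second-moment matrices given $A$. Then
$$\mathbb E(x\cdot y)^2=\mathbb E\operatorname{Tr}(\Gamma_x\Gamma_y)\le N\,\mathbb E\|\Gamma_x\|_F\le N\big(\mathbb E(x\cdot x')^2\big)^{1/2},$$
where $x'$ is the output of a second run. Theorem 1 bounds the last expression. ∎

### 6.7 Proof of Theorem 5

Let $J=J_0+J_1$ be the decomposition induced by $W_0+U$. Let $\Pi$ project onto the range of $J_1$, and put $\varepsilon=\beta b$. In both parts, $\varepsilon\le1/10$ may be assumed.

Let $z_s\in\mathbb R^N$ be the side (odd or even layers) drawn at half-sweep $s$, padded with zeros. Thus $z_0$ is uniform on the even side, and the state after $\tau$ sweeps is $z_{2\tau-1}+z_{2\tau}$. Put $m_s=\Pi z_s$. Let $\mathsf K$ be the half-sweep kernel with $J_0$ in place of $J$.

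For a function on a cube, let $\partial_if$ be half its difference in coordinate $i$, and put $\|f\|_*=\max_z|\nabla f(z)|$. The variance of $f$ under any product law is at most $\|f\|_*^2$. Its multilinear extension is $\|f\|_*$-Lipschitz.

**Lemma 8.** $\|\mathsf Kf\|_*\le2\varepsilon\|f\|_*$.

*Proof.* Flipping $z_i$ changes the field on spin $j$ by $u_{ij}=-2\beta z_i(J_0)_{ij}$. Let $a_j$ be the mean of spin $j$ under $\mathsf K(z,\cdot)$, and let $\chi_j$ be the standardized spin. The likelihood ratio of the flip is
$$\prod_j(1+\alpha_{ij}\chi_j),\qquad\alpha_{ij}=\frac{\sqrt{1-a_j^2}\,\tanh u_{ij}}{1+a_j\tanh u_{ij}} .$$
Since $|u_{ij}|\le1/5$, one has $|\alpha_{ij}-\sqrt{1-a_j^2}\,u_{ij}|\le2u_{ij}^2$. These errors have row and column sums at most $8\varepsilon^2$, so $\|\alpha\|\le3\varepsilon$.

The covariance matrix of the likelihood ratios is dominated by $\sum_{p\ge1}(\alpha\alpha^\top)^{\circ p}/p!$, where $\circ$ denotes the entrywise power. By Schur's product inequality, its norm is at most $e^{9\varepsilon^2}-1\le16\varepsilon^2$. Each $2\partial_i\mathsf Kf(z)$ is, up to sign, the covariance of $f$ with the $i$-th ratio. Hence $|\nabla\mathsf Kf(z)|^2\le4\varepsilon^2\operatorname{Var}f$. ∎

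Let $f_0(z)=\Pi z$ and $f_j=\mathsf K^jf_0$. Each $f_j$ is odd. On each side it takes values in an $r$-dimensional space, and $\|e\cdot f_j\|_*\le(2\varepsilon)^j$ for unit $e$. The mean vectors of the true kernel and of $\mathsf K$ differ by at most $\beta\lambda_1|m_s|$. Therefore
$$f_j(z_{s+1})=f_{j+1}(z_s)+p_{j,s}+\eta_{j,s}, \tag{7}$$
where $|p_{j,s}|\le(2\varepsilon)^j\beta\lambda_1|m_s|$, and $\eta_{j,s}$ is a martingale difference with conditional second moment at most $r(2\varepsilon)^{2j}$. Also $\mathbb E|f_j(z_0)|^2\le r(2\varepsilon)^{2j}$.

*Part (a).* Iterating (7) gives
$$\|m_s\|_{L^2}\le\frac{\sqrt r+\beta\lambda_1\max_{k<s}\|m_k\|_{L^2}}{1-2\varepsilon}.$$
By induction, $\|m_s\|_{L^2}\le M_0:=\sqrt r/(1-2\varepsilon-\beta\lambda_1)$. The same iteration, started from $f_0(z)=e\cdot z$, gives $\|e\cdot z_s\|_{L^2}\le M_0$ for every unit $e$. Thus $\|\Gamma\|\le2M_0^2$, and (1) gives the claim.

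*Part (b).* Here $\beta\lambda_r\ge1+\delta$ and $\beta\lambda_1\le1/\delta$. Taking $c$ small makes $\varepsilon$ as small as needed. Put
$$\kappa=\frac\delta{16\sqrt\mu},\qquad\bar m_s=\min(|m_s|,\kappa\sqrt N).$$
Write $h=\beta J_0z_s$, $u=\beta J_1z_s$ and $e=u/|u|$. Then $|u|\ge(1+\delta)|m_s|$ and $p_{0,s}=\Pi[\tanh(h+u)-\tanh h]$. It follows that
$$|p_{0,s}|\ge\int_0^{|u|}\sum_ie_i^2\operatorname{sech}^2(h_i+ye_i)\,dy .$$
By $\operatorname{sech}^2x\ge1-|x|$, Cauchy–Schwarz and delocalization, the integrand is at least $1-\sqrt\mu\,(\varepsilon+y/\sqrt N)$. This is at least $1-\delta/4$ for $y\le2\kappa\sqrt N$ and small $\varepsilon$. The integrand is also nonnegative, so
$$|p_{0,s}|\ge(1+\delta/2)\bar m_s .$$

Put $\Phi_s=\sum_{j\ge1}|f_j(z_s)|$ and $\Psi_s=|m_s|-\Phi_s$. Oddness and the Lipschitz bound give $\Phi_s\le3\varepsilon\sqrt N\le\kappa\sqrt N/2$. Also
$$\sum_{j\ge1}|p_{j,s}|\le\frac{3\varepsilon}{\delta\kappa}\bar m_s\le\frac\delta4\bar m_s .$$
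Apply (7) for every $j$. The two occurrences of $|f_1(z_s)|$ cancel, leaving
$$\Psi_{s+1}\ge(1+\delta/4)\bar m_s-\Phi_s-\zeta_s,\qquad\zeta_s=\sum_{j\ge0}|\eta_{j,s}|.$$
The conditional second moment of $\zeta_s$ is at most $2r$. If $\Psi_s\ge a$ with $0<a\le\kappa\sqrt N/2$, then $\bar m_s-\Phi_s\ge a$, and hence $\Psi_{s+1}\ge(1+\delta/4)a-\zeta_s$.

Let $a_s=\min\big(a_0(1+\delta/8)^s,\ \kappa\sqrt N/2\big)$. Given $\Psi_0\ge a_0$, Chebyshev's inequality bounds the probability that $\Psi_s<a_s$ for some $s\le2\tau$ by
$$\sum_{s<2\tau}\frac{128r}{\delta^2a_s^2}\le C'(a_0^{-2}+\tau/N),$$
where $C'$ depends only on $\delta,\mu,r$. This is at most $1/2$ when $a_0$ is a large constant and $\tau\le cN$.

Let $e$ be a singular vector of $U$ on the even side. Delocalization and the Berry–Esseen theorem give $\mathbb P(|e\cdot z_0|\ge a_0+1)\ge2p$ for large $N$, where $p>0$ depends only on $a_0$. Moreover, $\mathbb E\Phi_0\le3\varepsilon\sqrt r\le p$ for small $\varepsilon$. Hence $\mathbb P(\Psi_0\ge a_0)\ge p$.

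For $C\log N\le\tau\le cN$, it follows that $|m_{2\tau}|\ge\kappa\sqrt N/2$ with probability at least $p/2$. Therefore
$$\sqrt{2r}\,\|\Gamma\|_F\ge\operatorname{Tr}(\Pi\Gamma)\ge p\kappa^2N/8 ,$$
and (1) completes the proof. ∎
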